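\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{setup}[theorem]{}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\N}{\operatorname{N}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[Dynamical degrees and generalized Salem numbers]
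{Dynamical degrees of endomorphisms and generalized Salem numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be a surjective endomorphism of an $n$-dimensional compact K\"ahler manifold or normal projective variety.
For a surface automorphism of positive entropy, the first dynamical degree is a Salem number, so only two of its conjugates lie off the unit circle.
We prove an analogue in every dimension and characteristic: the dynamical degrees of $f$ are products of rational powers of the moduli of at most $n$ algebraic numbers, each having at most $C^n$ conjugates off the unit circle, where $C$ is an absolute constant.
When all the dynamical degrees are rational powers of the first one, we classify them by the root systems of type $ADE$.
\end{abstract}

\subjclass[2020]{14J50, 32H50, 37F80, 11R06}
\keywords{dynamical degree, surjective endomorphism, Salem number, Galois conjugate, Hodge index theorem, root system}

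\maketitle
\tableofcontents

\section{Introduction}
We work in the following two settings, always with $n:=\dim(X)\ge 2$.
\begin{itemize}
\item[(K)] $X$ is a compact K\"ahler manifold.
\item[(P)] $X$ is a normal projective variety over an algebraically closed field of arbitrary characteristic.
\end{itemize}

Let $f:X\to X$ be a surjective endomorphism and $\omega$ a K\"ahler (resp.~ample) class.
The {\it dynamical degrees} of $f$ are
$$\lambda_p(f):=\lim_{m\to+\infty}\big(((f^m)^*\omega)^p\cdot\omega^{n-p}\big)^{1/m},\qquad 0\le p\le n.$$
They are algebraic integers and do not depend on $\omega$.
In (K), the logarithm of the largest one is the topological entropy of $f$, by the theorem of Gromov and Yomdin.
This paper is concerned with the restrictions that the dimension alone imposes on these algebraic integers.

For a non-zero algebraic number $\beta\in\C$, denote by $\nu(\beta)$ the number of its Galois conjugates (including $\beta$) which do not lie on the unit circle.
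A {\it Salem number} is a real algebraic integer $\beta>1$ whose conjugates off the unit circle are exactly $\beta^{\pm1}$; we allow degree two.
A {\it complex Salem number} is a non-real algebraic unit $\beta$ with $|\beta|>1$ whose conjugates off the unit circle are exactly $\beta^{\pm1}$ and $\bar\beta^{\pm1}$.

If $f$ is a surface automorphism, then $\lambda_1(f)$ is $1$ or a Salem number; see Cantat \cite{Ca} and McMullen \cite{Mc02}.
Its degree can be arbitrarily large (cf.~\cite{Mc07}), but $\nu(\lambda_1(f))\le2$.
If $X$ is a complex torus, then $\lambda_p(f)$ is in general not a Salem number, but it is a product of moduli of eigenvalues $\beta$ on $H^1(X,\Z)$, and these satisfy $\nu(\beta)\le\deg\beta\le 2n$.

The set of first dynamical degrees occurring in a given dimension was singled out for study by D.-Q.~Zhang \cite[\S1]{Zh}.
Higher dimensional substitutes for the Salem property were investigated by Oguiso \cite{Og} for hyperk\"ahler manifolds, by Oguiso and Truong \cite{OT} for threefolds and tori, and by Dang and Herrig \cite{DH} for abelian varieties.
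For automorphisms of arbitrary K\"ahler threefolds, Lo Bianco \cite[Theorem C]{LB} listed the possible moduli of the conjugates of $\lambda_1(f)$.
In view of the surface case and the torus case, we formulate the general problem as follows.

\begin{question}\label{que-main}
Is every dynamical degree in dimension $n$ a product of rational powers of moduli of algebraic numbers $\beta$ with $\nu(\beta)$ bounded in terms of $n$ only?
\end{question}

Our main result gives a positive answer.
Denote by $r(f)$ the rank of the multiplicative group generated by $\lambda_1(f),\cdots,\lambda_n(f)$.
Then $r(f)\le n$, and $r(f)\le n-1$ if $f$ is an automorphism.
Throughout, $C$ is an absolute constant; one may take $C=6^{250001}$.

\begin{theorem}\label{main-thm-salem}
Let $f:X\to X$ be a surjective endomorphism in the setting (K) or (P), and let $r:=r(f)$.
Then there exist algebraic numbers $\beta_1,\cdots,\beta_r$, lying in the multiplicative group generated by the conjugates of the dynamical degrees, such that the following hold.
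\begin{itemize}
\item[(1)] $\nu(\beta_j)\le C^r\le C^n$ for each $j$.
\item[(2)] There are integers $N>0$ and $e_{pj}$ such that
$$\lambda_p(f)^N=|\beta_1|^{e_{p1}}\cdots|\beta_r|^{e_{pr}}\qquad\text{for all }p.$$
\item[(3)] Suppose $f$ is an automorphism. Then the $\beta_j$ are units. Moreover, every eigenvalue of $f^*$ on $H^\bullet(X,\C)$ in (K), or on $\N^1(X)$ in (P), has a positive power in the group generated by the conjugates of the $\beta_j$.
\end{itemize}
\end{theorem}

\begin{remark}
The bound in (1) involves neither the Picard number nor the Betti numbers of $X$.
Taking products in (2) is necessary, since $\nu(\lambda_p(f))$ itself is unbounded already for $n=3$; see Example \ref{exa-product}.
We have not tried to optimize $C$, but the bound has to grow at least linearly in $r$; see Example \ref{exa-linear}.
\end{remark}

The next statement says that, up to a factor of bounded degree, almost all the conjugates of a dynamical degree lie on the unit circle.

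\begin{corollary}\label{main-cor}
For every $n\ge2$ and $0<\epsilon<1$, there is a constant $D=D(n,\epsilon)$ with the following property.
Every dynamical degree of a surjective endomorphism in dimension $n$ has a positive power of the form $\alpha\gamma$, where $\alpha,\gamma>0$ are algebraic, $\deg\alpha\le D$, and $\nu(\gamma)\le\epsilon\deg\gamma$.
\end{corollary}

When $r(f)=1$, there is an explicit answer which is the same in all dimensions.
This case contains all the automorphisms with $\lambda_1(f)=\cdots=\lambda_{n-1}(f)>1$.

\begin{theorem}\label{main-thm-ade}
Let $f:X\to X$ be a surjective endomorphism in the setting (K) or (P).
Suppose $\lambda:=\lambda_1(f)>1$ and every $\lambda_p(f)$ is a rational power of $\lambda$.
Then the conjugates of $\lambda^{\pm1}$ form a simply-laced root system $\Phi$ in the subspace of $\overline{\Q}^\times\otimes_\Z\Q$ that they span.
Let $\Phi_0$ be the irreducible component containing $\lambda$.
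Then, for some integer $N>0$, we have:
\begin{itemize}
\item[(1)] If $\Phi_0=A_1$, then $\lambda^N$ is an integer or a Salem number.
\item[(2)] If $\Phi_0=A_m$ with $m\ge2$ or $D_m$ with $m\ge5$, then $\lambda^N=|\beta|^2$ for a complex Salem number $\beta$.
\item[(3)] If $\Phi_0=D_4$, $E_6$, $E_7$ or $E_8$, then $\nu(\lambda^N)=18$, $42$, $66$ or $114$, respectively.
\end{itemize}
\end{theorem}

All these types occur; see Example \ref{exa-ade}.
The arithmetic part of Theorem \ref{main-thm-salem} is the following result.
It applies in particular to any algebraic number whose conjugates lie on $r$ circles centred at $0$.
For two circles and norm $\pm1$, such numbers were completely described by Dubickas and Smyth \cite{DuS}.

\begin{theorem}\label{main-thm-num}
Let $A\subseteq\overline{\Q}^\times$ be a finitely generated Galois-stable subgroup.
Let $r$ be the rank of the group $\{|x|\,:\,x\in A\}$.
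Then the elements $\beta\in A$ with $\nu(\beta)\le C^r$ generate a subgroup of finite index in $A$.
\end{theorem}

\begin{remark}[Comparison with earlier work]
The results of \cite{LB} locate the circles on which the conjugates lie in dimension three.
Xie \cite{Xie} determined, in (P), which generalized eigenspaces of $f^*$ are needed to meet the big cone and the ample cone.
Question \ref{que-main} is about the {\it number} of conjugates, and the multiplicities of the eigenvalues of $f^*$ are not bounded in terms of $n$.
So we use geometry only to bound the rank of the group of moduli (Proposition \ref{prop-moduli}), and then pass to other generators of the Galois module.
The main new step is Theorem \ref{thm-group} on representations of finite groups.
Its proof is a finite and quantitative version of an idea of Chevalier and Hrushovski \cite{CH}, who obtain ``asymptotically free'' orbits in Hilbert spaces by taking weak limits.

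We do not determine which of the numbers allowed by Theorem \ref{main-thm-salem} occur in a fixed dimension.
In particular, we do not know whether each $\beta_j$ can be chosen to be either a Salem number or of degree bounded in terms of $n$.
\end{remark}

Sections \ref{sec-moduli} and \ref{sec-group} are independent of each other.
Theorems \ref{main-thm-salem} and \ref{main-thm-num} and Corollary \ref{main-cor} are proved in Section \ref{sec-proof}, and Theorem \ref{main-thm-ade} is proved in Section \ref{sec-rank1}.

\section{Preliminaries}

\begin{setup}\label{nat}{\bf Notation and terminology.}
In (K), let $V:=H^{1,1}(X,\R)$ and let $\cK$ be the K\"ahler cone.
In (P), let $V:=\N^1(X)$ be the space of $\R$-Cartier divisors modulo numerical equivalence and let $\cK$ be the ample cone.
In both cases, $\cK$ is an open convex cone and the intersection number of any $n$ classes in $\cK$ is positive.

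Let $f:X\to X$ be a surjective endomorphism of degree $d$ and $\varphi:=f^*|_V$.
Then $\varphi$ is invertible and
\begin{equation}\label{eq-proj}
\varphi(x_1)\cdots\varphi(x_n)=d\,(x_1\cdots x_n).
\end{equation}
Since $\varphi$ is an open map sending nef classes to nef classes, $\varphi(\cK)\subseteq\cK$.
We write $\lambda_p:=\lambda_p(f)$ and $\mu_p:=\lambda_p/\lambda_{p-1}$; note that $\lambda_0=1$ and $\lambda_n=d$.
We refer to \cite{DiS} and \cite{Da} for the basic properties of dynamical degrees.
Set
$$\Xi:=\Q\log\lambda_1+\cdots+\Q\log\lambda_n\subseteq\R.$$
It is a $\Q$-vector space of dimension $r(f)$ containing $\log d$.
\end{setup}

We recall the Hodge index theorem; see \cite{DN} for (K) and \cite[Proposition 2.9]{Hu} for (P).

\begin{theorem}\label{thm-hodge}
Let $\Theta$ be a product of $n-2$ classes in $\cK$.
Then the bilinear form $q(x,y):=x\cdot y\cdot\Theta$ on $V$ has signature $(1,\dim V-1)$.
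\end{theorem}

It will be used through the following standard consequences.

\begin{lemma}\label{lem-hodge}
Let $L,B,E\in\cK$ and $x\in V$, and let $q$ be as above.
\begin{itemize}
\item[(1)] $(x^2\cdot L^{n-2})\,L^n\le(x\cdot L^{n-1})^2$.
\item[(2)] If $x\ne0$, then $x\cdot L^{n-1}\neq0$ or $x^2\cdot L^{n-2}\neq0$.
\item[(3)] $q(B,E)/q(L,E)\le 2\,q(B,L)/q(L,L)$.
\end{itemize}
\end{lemma}
\begin{proof}
The form $q$ is negative definite on the orthogonal complement of $L$.
Taking $\Theta=L^{n-2}$ gives (1) and (2).
For (3), we may assume $q(L,L)=1$.
Write $B=bL+B'$ and $E=eL+E'$ with $B',E'$ orthogonal to $L$ and $b,e>0$.
Since $q(B,B)>0$ and $q(E,E)>0$, we have $-q(B',B')<b^2$ and $-q(E',E')<e^2$.
By the Cauchy--Schwarz inequality, $q(B,E)=be+q(B',E')\le2be$.
\end{proof}

\begin{setup}\label{galois}{\bf Galois modules.}
Let $A\subseteq\overline{\Q}^\times\subseteq\C^\times$ be a finitely generated Galois-stable subgroup.
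Choose a finite Galois extension $K/\Q$ containing $A$.
Let $G:=\Gal(K/\Q)$ and let $c\in G$ be the complex conjugation.
Then $M:=A\otimes_\Z\Q$ is a finite dimensional $\Q G$-module, which we write additively.
Denote by $[x]\in M$ the class of $x\in A$ and by $M^c$ the fixed space of $c$.
Let $\ell:M\to\R$ be the $\Q$-linear map with $\ell([x])=\log|x|$.
For $a\in M$, set
$$\nu(a):=\#\{x\in Ga\,:\,cx\neq-x\}.$$
This last definition makes sense for any module over a finite group $G$ with a chosen element $c$ satisfying $c^2=1$.
\end{setup}

\begin{lemma}\label{lem-dict}
With the notation in \ref{galois}, the following hold.
\begin{itemize}
\item[(1)] The map $\ell$ induces an isomorphism $M^c\cong\ell(M)$.
\item[(2)] For every $a\in M$, there are $\beta\in A$ and an integer $N>0$ with $[\beta]=Na$ and $\nu(\beta)=\nu(a)$, such that distinct conjugates of $\beta$ have distinct classes in $M$.
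If $a=[x]$, then we may take $\beta=x^N$.
\end{itemize}
\end{lemma}
\begin{proof}
For $x\in A$, the class $[x]+c[x]=[x\bar x]$ vanishes if and only if the positive number $x\bar x$ is a root of unity, i.e., $|x|=1$.
So the kernel of $\ell$ is the $(-1)$-eigenspace of $c$, and (1) follows.

For (2), take $x\in A$ whose class is a positive integer multiple of $a$.
Let $\beta:=x^w$, where $w$ is the number of roots of unity in $K$.
If $\sigma,\sigma'\in G$ and $[\sigma\beta]=[\sigma'\beta]$, then $\sigma x/\sigma' x$ is a root of unity and hence $\sigma\beta=\sigma'\beta$.
So the conjugates of $\beta$ correspond bijectively to the elements of $Ga$, and $\nu(\beta)=\nu(a)$ by the first paragraph.
\end{proof}

\section{Moduli of the eigenvalues}\label{sec-moduli}

In this section, we show that the logarithms of the moduli of all the eigenvalues lie in $\Xi$.
We use the notation in \ref{nat}.
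Let $e^{s_1}<\cdots<e^{s_k}$ be the positive real eigenvalues of $\varphi$, let $W_1,\cdots,W_k\subseteq V$ be their generalized eigenspaces, and let $W:=\bigoplus_j W_j$.
Let $U$ be the unipotent part of $\varphi|_W$, so that $\varphi=e^{s_j}U$ on $W_j$.
Note that $U^m$ is a polynomial function of $m\in\Z$.

The first lemma is contained in \cite[\S2]{Xie}. We include a short proof.

\begin{lemma}\label{lem-meet}
$W\cap\cK\neq\emptyset$.
\end{lemma}
\begin{proof}
Suppose the contrary.
By the Hahn--Banach theorem, the linear forms which vanish on $W$ and are non-negative on $\cK$ form a non-zero closed convex cone.
This cone contains no line since $\cK$ is open, and it is stable under the transpose of $\varphi$.
By the Perron--Frobenius theorem for cones (cf.~\cite{Bi}), it contains an eigenvector $z\ne0$ with a positive eigenvalue.
Then $z$ vanishes on the generalized eigenspaces of all the other complex eigenvalues, and also on $W$.
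So $z=0$, a contradiction.
\end{proof}

We shall use the following remark twice.
Given $\omega\in\cK$ and $u\in V$, we may write
\begin{equation}\label{eq-split}
u=u^+-u^-,\qquad u^\pm:=(t\omega\pm u)/2\in\cK,\qquad u^++u^-=t\omega
\end{equation}
for $t\gg1$.
In (P), the fact that each $\mu_p$ is an eigenvalue of $\varphi$, which is part of the next lemma, is due to Xie \cite{Xie}.

\begin{lemma}\label{lem-flag}
The following hold.
\begin{itemize}
\item[(1)] Let $u_i\in W_{j_i}$ with $u_1\cdots u_n\neq0$. Then $s_{j_1}+\cdots+s_{j_p}\le\log\lambda_p$ for each $p$, with equality for $p=n$.
\item[(2)] There exist $u_i\in W_{j_i}$ with $u_1\cdots u_n\neq0$ and $s_{j_p}=\log\mu_p$ for each $p$.
\end{itemize}
\end{lemma}
\begin{proof}
Fix $\omega\in W\cap\cK$.
In (1), we have
$$\varphi^m(u_1)\cdots\varphi^m(u_p)\cdot u_{p+1}\cdots u_n=e^{m(s_{j_1}+\cdots+s_{j_p})}P(m)$$
for a polynomial $P$ with $P(0)\ne0$.
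By \eqref{eq-split}, the absolute value of the left hand side is at most $t^n\varphi^m(\omega)^p\cdot\omega^{n-p}$ for $m\ge0$.
This gives the inequality, and \eqref{eq-proj} gives the equality for $p=n$.

For (2), we regard a product of $p$ elements of $W$ as a multilinear form on $W^{n-p}$.
Call it {\it positive} if it is a limit of positive multiples of products of $p$ elements of $W\cap\cK$.
We construct the $u_i$ inductively so that $u_1\cdots u_p$ is non-zero and positive and $s_{j_p}\ge\log\mu_p$.

Suppose $\Gamma:=u_1\cdots u_p$ has been constructed, where $0\le p<n$.
By \eqref{eq-split}, $\Gamma\cdot\omega^{n-p}>0$.
Write $L_m:=\varphi^m(\omega)=\sum_{j,l}e^{ms_j}m^lw_{j,l}$ with $w_{j,l}\in W_j$.
Let $(j,l)$ be the lexicographically largest pair such that the form $\Gamma\cdot w_{j,l}$ is non-zero, and set $u_{p+1}:=w_{j,l}$.
Then
$$\Gamma\cdot u_{p+1}=\lim_{m\to+\infty}e^{-ms_j}m^{-l}\,\Gamma\cdot L_m$$
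is non-zero and positive.
Given $E_1,\cdots,E_p\in\cK$, we replace the $E_i$ by $L_m$ one at a time and apply Lemma \ref{lem-hodge}(3) with $B=\omega$ and $L=L_m$. This yields
$$\frac{E_1\cdots E_p\cdot\omega^{n-p}}{E_1\cdots E_p\cdot L_m\cdot\omega^{n-p-1}}\le2^p\,\frac{L_m^p\cdot\omega^{n-p}}{L_m^{p+1}\cdot\omega^{n-p-1}}.$$
Clearing the denominators and passing to the limit $\Gamma$, we get
$$(\Gamma\cdot\omega^{n-p})(L_m^{p+1}\cdot\omega^{n-p-1})\le2^p(L_m^p\cdot\omega^{n-p})(\Gamma\cdot L_m\cdot\omega^{n-p-1}).$$
The last factor is $O(m^le^{ms_j})$.
Taking $m$-th roots, we obtain $\lambda_{p+1}\le\lambda_pe^{s_j}$, which completes the construction.
Finally, $\sum_p s_{j_p}=\log d=\sum_p\log\mu_p$ by (1).
So all the inequalities $s_{j_p}\ge\log\mu_p$ are equalities.
\end{proof}

Next, we rescale the components of a class in $W\cap\cK$ at independent exponential rates without leaving the cone.

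\begin{lemma}\label{lem-rescale}
Let $\omega=\sum_j\omega_j\in\cK$ with $\omega_j\in W_j$.
Let $\tau\in\R^k$ satisfy
\begin{equation}\label{eq-tau}
j<\frac{\tau_{j+1}-\tau_j}{s_{j+1}-s_j}<j+1\qquad(1\le j<k).
\end{equation}
Then $L:=\sum_je^{m\tau_j}U^{jm}\omega_j$ lies in $\cK$ for all integers $m\gg1$.
\end{lemma}
\begin{proof}
By \eqref{eq-tau}, $\tau_i+i(s_j-s_i)<\tau_j$ whenever $i\neq j$.
Set $t_i:=e^{m(\tau_i-is_i)}$. Then
$$\sum_it_i\varphi^{im}(\omega)=L+\sum_jR_j,\qquad R_j:=\sum_{i\neq j}e^{m(\tau_i+i(s_j-s_i))}U^{im}\omega_j\in W_j.$$
Let $\eta_j:=t_j^{-1}\varphi^{-jm}(R_j)=e^{-m\tau_j}U^{-jm}R_j$.
Then $\eta_j\to0$ as $m\to+\infty$, and hence $\omega-\eta_j\in\cK$ for $m\gg1$.
Therefore $L=\sum_jt_j\varphi^{jm}(\omega-\eta_j)\in\cK$.
\end{proof}

\begin{lemma}\label{lem-positive}
$s_j\in\Xi$ for every $j$.
\end{lemma}
\begin{proof}
Let $\cA$ be the set of $a\in\Z_{\ge0}^k$ with $\sum_j a_j=n$ such that the intersection form is not identically zero on $W_1^{a_1}\times\cdots\times W_k^{a_k}$.
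Take a general $\omega=\sum_j\omega_j\in W\cap\cK$.
Then each $\omega_j\neq0$ and, by polarization, $\omega_1^{a_1}\cdots\omega_k^{a_k}\neq0$ for each $a\in\cA$.
Choose $\tau$ satisfying \eqref{eq-tau} such that the numbers $\langle a,\tau\rangle:=\sum_j a_j\tau_j$ for $a\in\cA$ are pairwise distinct.
Set $L_j:=e^{m\tau_j}U^{jm}\omega_j$ and $L:=\sum_jL_j$.
By Lemma \ref{lem-rescale}, $L\in\cK$ for $m\gg1$.
We have
\begin{equation}\label{eq-expand}
(x_1L_1+\cdots+x_kL_k)^n=\sum_{a\in\cA}\epsilon_a\,x_1^{a_1}\cdots x_k^{a_k},\qquad\epsilon_a=P_a(m)e^{m\langle a,\tau\rangle},
\end{equation}
where $P_a$ is a real polynomial with $P_a(0)\neq0$.
In particular, $\epsilon_a$ is non-zero and of constant sign for $m\gg1$, and $\epsilon_a=o(\epsilon_{a'})$ whenever $\langle a,\tau\rangle<\langle a',\tau\rangle$.

For $a\in\cA$, consider the sequence of length $n$ in which $s_j$ is repeated $a_j$ times.
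By Lemma \ref{lem-flag}(1), it is majorized by $(\log\mu_1,\cdots,\log\mu_n)$.
By Lemma \ref{lem-flag}(2), the latter sequence corresponds to some $b\in\cA$.
By \eqref{eq-tau}, the map $s_j\mapsto\tau_j$ extends to a convex function on $\R$.
So Karamata's inequality shows that $b$ maximizes $\langle a,\tau\rangle$ on $\cA$.
Hence $L^n/\epsilon_b\to1$.

Call $j$ {\it bad} if $s_j\notin\Xi$, and suppose a bad index exists.
Applying Lemma \ref{lem-hodge}(2) to $\omega_j$ and $\omega$, we see that every index $j$ lies in the support of some element of $\cA$.
Among the elements of $\cA$ whose support contains a bad index, let $a$ be the one with the largest $\langle a,\tau\rangle$.
The support of $b$ has no bad index.
So $a\neq b$ and $\epsilon_a=o(L^n)$.
Since $\sum_j a_js_j=\log d\in\Xi$, the support of $a$ contains two distinct bad indices $i$ and $j$.

Fix $x,y\in\R$ and let $Z:=xL_i+yL_j$.
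Every monomial in \eqref{eq-expand} which involves $x_i$ or $x_j$, other than that of $a$, has coefficient $o(\epsilon_a)$.
Differentiating \eqref{eq-expand} at $(1,\cdots,1)$, we get
$$Z\cdot L^{n-1}=O(\epsilon_a),\qquad n(n-1)\,Z^2\cdot L^{n-2}=\epsilon_a\,(Q(x,y)+o(1)),$$
where $Q(x,y):=a_i(a_i-1)x^2+2a_ia_jxy+a_j(a_j-1)y^2$.
The determinant of $Q$ is $a_ia_j(1-a_i-a_j)<0$.
So we may choose $x,y$ such that $\epsilon_aQ(x,y)>0$ for $m\gg1$.
Now Lemma \ref{lem-hodge}(1) gives $|\epsilon_a|\,L^n=O(\epsilon_a^2)$, which contradicts $\epsilon_a=o(L^n)$.
\end{proof}

The remaining eigenvalues are reached by pairing against $\omega$ and comparing with $\deg f$ (cf.~\cite[proof of Lemma 9.2]{Me}).
For automorphisms of K\"ahler threefolds, a more precise form of the following result is in \cite{LB}.

\begin{proposition}\label{prop-moduli}
Let $\alpha$ be an eigenvalue of $f^*$ on $H^\bullet(X,\C)$ in (K), or on $\N^1(X)$ in (P).
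Then $\log|\alpha|\in\Xi$.
\end{proposition}
\begin{proof}
Note that $\R/\Xi$ is a $\Q$-vector space and hence torsion free.
For $\xi\in\R/\Xi$, the sum of the generalized eigenspaces of $\varphi$ for the eigenvalues $\alpha$ with $\log|\alpha|\in\xi$ is the complexification of a subspace $V_\xi\subseteq V$.
By \eqref{eq-proj} and since $\log d\in\Xi$, the product $V_{\xi_1}\cdots V_{\xi_n}$ is zero unless $\sum_i\xi_i=0$.
By Lemmas \ref{lem-meet} and \ref{lem-positive}, there is some $\omega\in V_0\cap\cK$.
If $0\neq x\in V_\xi$, then $x\cdot\omega^{n-1}\ne0$ or $x^2\cdot\omega^{n-2}\neq0$ by Lemma \ref{lem-hodge}(2).
So $\xi=0$. This settles (P).

In (K), define $H^\bullet_\xi\subseteq H^\bullet(X,\C)$ in the same way.
These subspaces give a grading of the cohomology ring, which is compatible with the Hodge decomposition and with complex conjugation.
Moreover, $\omega$ and $H^{2n}(X,\C)$ lie in $H^\bullet_0$.
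So the hard Lefschetz theorem holds on each $H^\bullet_\xi$.
Suppose $H^\bullet_\xi\ne0$, and let $0\ne u\in H^i_\xi$ be of pure Hodge type with $i$ minimal.
Then $i\le n$ and $u\cdot\omega^{n-i+1}\in H_\xi^{2n-i+2}\cong H_\xi^{i-2}=0$.
Thus $u$ is primitive, and $u\cdot\bar u\cdot\omega^{n-i}\neq0$ by the Hodge--Riemann relations.
So $2\xi=0$ and hence $\xi=0$.
\end{proof}

\section{Involutions with small fixed spaces}\label{sec-group}

In this section, $G$ is an arbitrary finite group and $c\in G$ satisfies $c^2=1$.
The function $\nu$ is defined as in \ref{galois}; it is constant on $G$-orbits.

\begin{theorem}\label{thm-group}
Let $M$ be a finite dimensional $\Q G$-module and $r:=\dim M^c$.
Then $M$ is spanned by the vectors $a$ with $\nu(a)\le6^{250001\,r}$.
\end{theorem}

We start from a shortest lattice vector in $M^c$ and repeatedly replace it by a shorter average of its translates.
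The point is to keep the projections of all the translates close to a fixed lattice, which prevents the vector from becoming zero.

\begin{setup}\label{labels}{\bf Labels.}
Assume that $r\ge1$, $G\subseteq\GL(M)$ and $-1\in G$.
Choose a $G$-invariant lattice $\Lambda\subseteq M$ and a $G$-invariant Euclidean norm on $M\otimes\R$.
Then $\pi:=(1+c)/2$ is the orthogonal projection onto $M^c\otimes\R$.
Let $v$ be a shortest non-zero vector of $\Lambda\cap M^c$, and scale the norm so that $|v|=1$.
Set
$$\Delta:=\tfrac12(\Lambda\cap M^c),\qquad B:=6^r.$$
Then $\pi(\Lambda)\subseteq\Delta$, and distinct points of $\Delta$ are at distance at least $1/2$.
The open balls of radius $1/4$ around them are disjoint.
Comparing volumes in $M^c\otimes\R$, we see that at most $B$ points of $\Delta$ have norm at most $5/4$.

For $y\in M$, set
$$\delta(y):=\max_{g\in G}\dist(\pi(gy),\Delta).$$
We call $y$ {\it admissible} if $|y|\le1$ and $\delta(y)\le1/10$.
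In this case, let $\rho_y(g)$ be the unique point of $\Delta$ within distance $1/10$ of $\pi(gy)$.
We call the function $\rho_y:G\to\Delta$ the {\it label} of $y$.
All the labels take their values in one set of at most $B$ points.
Note that $\delta(hy)=\delta(y)$ and $\rho_{hy}(g)=\rho_y(gh)$ for $h\in G$.
For admissible $y$ and $z$, we have
\begin{equation}\label{eq-sep}
\rho_y\neq\rho_z\ \Longrightarrow\ |y-z|\ge\tfrac12-\tfrac2{10}=\tfrac3{10}.
\end{equation}
We call an admissible $y$ {\it reduced} if distinct elements of $Gy$ have distinct labels.
\end{setup}

\begin{lemma}\label{lem-reduce}
Let $y$ be admissible.
Then there is a reduced $y'$ with $\rho_{y'}=\rho_y$, $|y'|\le|y|$ and $\delta(y')\le\delta(y)$.
\end{lemma}
\begin{proof}
Let $S\subseteq G$ be the stabilizer of the function $\rho_y$ under right translations, and let $y':=\frac1{\#S}\sum_{h\in S}hy$.
Clearly $|y'|\le|y|$.
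For $g\in G$ and $h\in S$, the point $\pi(ghy)$ is within $\delta(y)$ of $\rho_y(gh)=\rho_y(g)$.
By convexity, so is $\pi(gy')$.
Hence $\delta(y')\le\delta(y)$ and $\rho_{y'}=\rho_y$.
If $g_1y'$ and $g_2y'$ have the same label, then $g_1^{-1}g_2\in S$ and thus $g_1y'=g_2y'$.
\end{proof}

The following is the key lemma.

\begin{lemma}\label{lem-descent}
Let $y$ be reduced, with $\delta(y)\le\frac1{10}-\frac1{500}$ and $\nu(y)>B^{250001}$.
Then there is an admissible $z$ with $\rho_z\not\equiv0$,
$$\delta(z)\le\delta(y)+\tfrac1{500}\qquad\text{and}\qquad|z|^2\le|y|^2-\tfrac1{50}.$$
\end{lemma}
\begin{proof}
We first claim that $\rho_x(1)\ne0$ for every $x\in Gy$ with $cx\neq-x$.
Indeed, $x$ and $-cx$ are distinct elements of $Gy$.
Since $y$ is reduced, $2|\pi(x)|=|x+cx|\ge3/10$ by \eqref{eq-sep}.
So $|\pi(x)|>1/10$ and the claim follows.

By the pigeonhole principle, there are $0\neq w\in\Delta$ and a subset $F_0\subseteq Gy$ with $\#F_0>B^{250000}$ such that $\rho_x(1)=w$ for all $x\in F_0$.
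Let $\eta:=1/500$.
For a non-empty subset $F\subseteq F_0$, denote by $z_F$ the average of its elements, and set
$$\Psi(F):=|z_F|^2+\eta^2\log_B\#F.$$
Choose $F$ which maximizes $\Psi$, and let $z:=z_F$.
Since $\eta^{-2}=250000$, we have $\Psi(F_0)>1$, while $\Psi\le1$ on singletons.
So $m:=\#F\ge2$.
All the elements of $F$ have norm $|y|$, and \eqref{eq-sep} gives
$$|z|^2=|y|^2-\frac1{2m^2}\sum_{x,x'\in F}|x-x'|^2\le|y|^2-\frac{m-1}{2m}\cdot\frac9{100}\le|y|^2-\frac1{50}.$$

Next, we bound $\delta(z)$.
Fix $g\in G$.
Divide $F$ into non-empty subsets $F_1,\cdots,F_l$ according to the value of $\rho_x(g)$.
Then $l\le B$.
Let $t_i:=\#F_i/m$ and $z_i:=z_{F_i}$, so that $z=\sum_i t_iz_i$.
Since $\Psi(F_i)\le\Psi(F)$, we have $|z_i|^2-|z|^2\le\eta^2\log_B(1/t_i)$.
By the concavity of the logarithm,
$$\sum_it_i|z_i-z|^2=\sum_it_i\big(|z_i|^2-|z|^2\big)\le\eta^2\sum_it_i\log_B\frac1{t_i}\le\eta^2\log_Bl\le\eta^2.$$
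So $|z_i-z|\le\eta$ for some $i$.
The points $\pi(gx)$ with $x\in F_i$ are within $\delta(y)$ of one and the same point of $\Delta$, and hence so is $\pi(gz_i)$.
Therefore $\dist(\pi(gz),\Delta)\le\delta(y)+\eta$.
As $g$ is arbitrary, $\delta(z)\le\delta(y)+\eta$ and $z$ is admissible.

Finally, $\pi(z)$ is within $\delta(y)$ of $w$ since $F\subseteq F_0$.
So $\rho_z(1)=w\neq0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-group}]
By Maschke's theorem, we may assume $M$ is simple.
Then every non-zero orbit spans $M$, and it suffices to find one non-zero $a$ satisfying the bound.
If $r=0$, then $c$ acts as $-1$ and $\nu$ is identically zero.
So we assume $r\ge1$.
Replacing $G$ by the subgroup of $\GL(M)$ generated by its image and $-1$ can only increase $\nu$.
Thus we may use the notation in \ref{labels}.

Suppose $\nu(a)>B^{250001}$ for all $a\neq0$.
We construct admissible vectors $y_0,\cdots,y_{50}$ such that
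$$\rho_{y_j}\not\equiv0,\qquad\delta(y_j)\le j/500,\qquad|y_j|^2\le1-j/50.$$
Take $y_0:=v$; note that $\delta(v)=0$ and $\rho_v(1)=v$.
Given $y_j$ with $j<50$, we may assume it is reduced by Lemma \ref{lem-reduce}.
It is non-zero since its label is non-zero.
So Lemma \ref{lem-descent} applies and provides $y_{j+1}$.
In the end, $y_{50}=0$ has a non-zero label, which is absurd.
\end{proof}

\section{Proof of Theorems \ref{main-thm-salem} and \ref{main-thm-num}}\label{sec-proof}

\begin{proof}[Proof of Theorem \ref{main-thm-num}]
We use the notation in \ref{galois}.
By Lemma \ref{lem-dict}(1), $\dim M^c=r$.
By Theorem \ref{thm-group} and Lemma \ref{lem-dict}(2), $M$ is spanned by the classes of the elements $\beta\in A$ with $\nu(\beta)\le C^r$.
Since $A$ is finitely generated, these elements generate a subgroup of finite index.
\end{proof}

\begin{setup}\label{groups}
Let $f$ be a surjective endomorphism.
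Let $A'$ be the multiplicative group generated by the eigenvalues of $f^*$ on $H^\bullet(X,\C)$ in (K), or on $\N^1(X)$ in (P).
The map $f^*$ is invertible and sends the lattice of integral classes into itself.
So these eigenvalues are non-zero algebraic integers and $A'$ is Galois-stable.
If $f$ is an automorphism, then $A'$ consists of units.
By Lemma \ref{lem-flag}(2), $\lambda_p=\mu_1\cdots\mu_p$ is an algebraic integer lying in $A'$.
Let $A\subseteq A'$ be the group generated by the conjugates of the $\lambda_p$.
Let $M\subseteq M'$ be the corresponding modules in \ref{galois}, for a common field $K$.
By Proposition \ref{prop-moduli} and Lemma \ref{lem-dict}(1), we have
\begin{equation}\label{eq-rank}
\ell(M)=\ell(M')=\Xi,\qquad M^c=(M')^c,\qquad\dim M^c=r(f).
\end{equation}
\end{setup}

\begin{proof}[Proof of Theorem \ref{main-thm-salem}]
By \eqref{eq-rank} and Theorem \ref{main-thm-num}, $\Xi$ is spanned by the numbers $\log|\beta|$ with $\beta\in A$ and $\nu(\beta)\le C^r$.
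Choose a basis $\log|\beta_1|,\cdots,\log|\beta_r|$ among them.
Then (1) and (2) hold.

Suppose $f$ is an automorphism.
Then the $\beta_j\in A'$ are units.
Let $M_1\subseteq M'$ be the submodule generated by the $[\beta_j]$, and write $M'=M_1\oplus M_2$ as $\Q G$-modules.
By Lemma \ref{lem-dict}(1) and \eqref{eq-rank}, the classes $[\beta_j\bar\beta_j]\in M_1$ span $(M')^c$.
So $c$ acts as $-1$ on $M_2$.
If $x\in A'$ and $[x]\in M_2$, then $x$ is an algebraic integer with all its conjugates on the unit circle.
By Kronecker's theorem, $x$ is a root of unity.
Therefore $M_2=0$, which is (3).
\end{proof}

\begin{proof}[Proof of Corollary \ref{main-cor}]
By Theorem \ref{main-thm-salem}, $\lambda_p^{2N}=\prod_{j=1}^r(\beta_j\bar\beta_j)^{e_{pj}}$.
Set $T:=2nC^n/\epsilon$.
Let $\alpha$ be the product of the factors with $\deg\beta_j\le T$, and let $\gamma$ be the product of the others.
Then $\deg\alpha\le D:=T^{2n}$.
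If $\deg\beta_j>T$, then the proportion of $\sigma\in G$ with $|\sigma\beta_j|\neq1$ is $\nu(\beta_j)/\deg\beta_j<\epsilon/(2n)$, and the same holds for $\bar\beta_j$.
So the proportion of $\sigma\in G$ with $|\sigma\gamma|\neq1$, which equals $\nu(\gamma)/\deg\gamma$, is at most $\epsilon$.
\end{proof}

\section{Rank one case}\label{sec-rank1}

When $r(f)=1$, the involution $-c$ is a reflection, and the classification of root systems takes the place of Theorem \ref{thm-group}.
We refer to \cite[Chapter VI and Plates]{Bo} for the facts on root systems used below.

\begin{proof}[Proof of Theorem \ref{main-thm-ade}]
We use the notation in \ref{groups}, and let $v:=[\lambda]$.
Then $v$ generates $M$ as a module, and $M^c=\Q v$ by \eqref{eq-rank}.
In any decomposition of $M$ into two submodules, the line $M^c$ lies in one summand.
So $M$ is simple.
If $\dim M\ge2$, then $M$ has no non-zero $G$-fixed vector.
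In this case the algebraic integer $\lambda$ has norm $\pm1$, and $A$ consists of units.

Fix a $G$-invariant $\Q$-valued inner product on $M$.
Then $-c$ is the orthogonal reflection $s_v$ along $v$.
In particular, $cx=-x$ if and only if $x$ is orthogonal to $v$.
The finite set $\Phi:=Gv\cup(-Gv)$ spans $M$, consists of vectors of equal length, and is stable under the reflections $s_{gv}=-gcg^{-1}$.
For linearly independent $x,y\in\Phi$, let $t:=2\langle x,y\rangle/\langle x,x\rangle\in\Q$.
The rotation $s_xs_y$ of the plane spanned by $x,y$ has finite order and trace $t^2-2$.
So $t$ is an algebraic integer and hence $t\in\Z$.
Therefore $\Phi$ is a simply-laced root system, on which $G$ acts by automorphisms.

Suppose $\Phi_0=A_1$.
Then every root other than $\pm v$ is orthogonal to $v$.
If such a root $x$ exists, then $cx=-x$ and hence $Gv=\Phi$.
So either $Gv=\{v\}$ or $-v\in Gv$.
By Lemma \ref{lem-dict}(2), some $\lambda^N$ is an integer in the first case and a Salem number in the second case.
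This proves (1).

Suppose $\Phi_0=A_m$ with $m\ge2$ or $D_m$ with $m\ge5$.
For $A_m$, the roots are $\varepsilon_i-\varepsilon_j$, where $\varepsilon_1,\cdots,\varepsilon_{m+1}$ are the vertices of a regular simplex centred at $0$.
For $D_m$, the roots are $\pm\varepsilon_i\pm\varepsilon_j$, where $\varepsilon_1,\cdots,\varepsilon_m$ are orthogonal and of equal length.
In both cases, the set $\Sigma:=\{\pm\varepsilon_i\}$ lies in the $\Q$-span of $\Phi_0$ and is stable under all the automorphisms of $\Phi_0$.
Since the Weyl group is transitive on $\Phi_0$, we may assume $v=\varepsilon_1-\varepsilon_2$.
Let $a:=\varepsilon_1$.
Then
$$ca=-s_v(a)=-\varepsilon_2\neq a,\qquad a+ca=v.$$
For $g\in G$, either $g\Phi_0=\Phi_0$ and $ga\in\Sigma$, or $ga$ is orthogonal to $\Phi_0$.
So the elements of $Ga$ which are not orthogonal to $v$ are among $\pm a$ and $\pm ca$.
Take $\beta$ with $[\beta]=Na$ as in Lemma \ref{lem-dict}(2).
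Then $\beta$ is a non-real unit with $|\beta|^2=\lambda^N>1$, and its conjugates off the unit circle are among $\beta^{\pm1}$ and $\bar\beta^{\pm1}$.
Being a unit, $\beta$ has a conjugate inside the unit circle.
So $\beta^{-1}$ and $\bar\beta^{-1}$ are both conjugates of $\beta$.
This proves (2).

Finally, suppose $\Phi_0=D_4$, $E_6$, $E_7$ or $E_8$, with $24$, $72$, $126$ or $240$ roots.
The roots of $\Phi_0$ orthogonal to $v$ form a system of type $A_1^3$, $A_5$, $D_6$ or $E_7$, with $6$, $30$, $60$ or $126$ roots.
As before, their existence implies $Gv=\Phi$.
So $\nu(v)=18$, $42$, $66$ or $114$, and (3) follows from Lemma \ref{lem-dict}(2).
\end{proof}

\section{Some examples}

In this section, we work over $\C$ and $E$ is an elliptic curve.
For a non-zero algebraic integer $u$ of degree $n\ge 2$, let $f_u$ be the endomorphism of $E^n$ given by the companion matrix of its minimal polynomial.
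The numbers $\mu_p$ for $f_u$ are the squared moduli of the conjugates of $u$, in decreasing order.

First, a dynamical degree itself may have many conjugates off the unit circle.

\begin{example}\label{exa-product}
McMullen \cite{Mc07} constructed rational surface automorphisms $g:S\to S$ whose dynamical degrees $\lambda$ form an infinite bounded set of Salem numbers.
Hence the degrees of these $\lambda$ are unbounded.
Let $f:=g\times h$ on $S\times\mathbb{P}^1$, where $h(z)=z^2$.
Then $\lambda_2(f)=2\lambda$, and no conjugate of $2\lambda$ has modulus $1$.
The powers of a Salem number all have the same degree.
So $\nu(\lambda_2(f)^N)=\deg\lambda$ for every $N>0$.
In Theorem \ref{main-thm-salem}, we may take $\beta_1=\lambda$ and $\beta_2=2$.
\end{example}

Next, the bound in Theorem \ref{main-thm-salem} cannot be independent of $r$, even if the $\beta_j$ are allowed to be arbitrary non-zero algebraic numbers.

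\begin{example}\label{exa-linear}
Let $u\neq\pm1$ be a unit in a cyclic extension of $\Q$ of odd prime degree $n$.
Let $f:=f_u$.
The module $M$ in \ref{groups} is generated by $[u]$ and has no non-zero fixed vector.
So it is simple of dimension $n-1$.
Since $c$ acts trivially, $r(f)=n-1$.
Suppose $\lambda_1(f)$ is a product of rational powers of some $|\beta_j|$.
After enlarging $K$, the simple module $M$ lies in the sum of the modules $M_j$ generated by the $[\beta_j]$, and hence embeds into one of them.
For this $j$, Lemma \ref{lem-dict}(1) gives
$$\nu(\beta_j)\ge\dim\ell(M_j)=\dim M_j^c\ge n-1=r(f).$$
\end{example}

Finally, no type can be removed from Theorem \ref{main-thm-ade}.

\begin{example}\label{exa-ade}
Type $A_1$ occurs on surfaces.
Let $\Phi$ be an irreducible simply-laced root system of rank at least $2$ in a $\Q$-vector space $R$.
Let $G$ be its Weyl group and $s$ the reflection along a root $v$.
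By Chevalley's theorem, the quotient variety $R/G$ is an affine space over $\Q$.
A general point $x\in R\otimes\C$ with $\bar x=sx$ has trivial stabilizer and maps to a real point of $R/G$.
Applying Hilbert's irreducibility theorem to the rational points near this real point, we obtain a Galois extension $K/\Q$ with group $G$ and complex conjugation $c=s$.

Let $M:=R\otimes\det$.
It is a non-trivial simple module with $M^c=\Q v$.
By Dirichlet's unit theorem, $(\mathcal{O}_K^\times\otimes\Q)\oplus\Q\cong\Q[G/\langle c\rangle]$.
So $M$ embeds into $\mathcal{O}_K^\times\otimes\Q$, and a non-zero multiple of $v$ is the class of a real unit $u>1$.
The conjugates of $u^{\pm1}$ form a copy of $\Phi$.
Since $\ell$ vanishes on the orthogonal complement of $v$, every conjugate of $u$ has modulus $u^t$ with $t\in\{0,\pm\frac12,\pm1\}$.
Therefore $f_u$ is an automorphism with $r(f_u)=1$ and $\lambda_1(f_u)=u^2$, and its root system is $\Phi$.
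\end{example}

\end{document}
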